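# Dynamic Decoupling with Multidimensional Private Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller contracts with several buyers over several products before the buyers know their values. Information held at signing may be multidimensional, and I impose no stochastic order or regularity on it. I prove two theorems for finite type spaces and any number of buyers, goods and periods. First, if the seller knows how values evolve for each product but not how the products are related, running each product's optimal dynamic mechanism separately is exactly maxmin optimal. Second, suppose each buyer's expected gains from different products are independent at signing. Then optimal revenue is at most 10.5 times the better of separate sales and a membership fee followed by second-price auctions, however values become correlated afterwards. No such guarantee exists for correlation known at signing. Within a product, simplicity can fail: even with one good and monotone likelihood ratios, menus of options can earn an arbitrarily small share of optimal revenue.

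## 1 Introduction

Warehouse clubs, airlines and cloud providers sign customers up before those customers know what they will want. They then tend to price each product on its own. Static theory has trouble explaining this. Optimal multi-good mechanisms use bundles and lotteries, and with correlated values neither separate sales nor pure bundling secures any fixed share of optimal revenue (Hart and Nisan, 2019).

Gao (2025) shows that contracting early can remove this complexity. Suppose the buyer's information at signing is a single number that raises the value of every good. Suppose also that virtual values are regular and that the copula of values does not depend on this number. Then it is optimal to sell each good through its own menu of options.

But a cloud customer may already know that it needs much storage and little computing. Once information at signing has a coordinate for each product, the problem contains the static one. Even with additive shocks, separate sales stops being optimal as soon as these coordinates are not perfectly rank-correlated (Proposition 4). Does the case for separate sales survive?

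I show that it does, in two senses. The model has many buyers, many periods, arbitrary learning, and shocks that may be common to several buyers.

The first result is exact (Theorem 1). A seller who knows each product's environment, but not how the environments are linked, can do no better in the worst case than to optimize product by product. This holds even when global incentive constraints bind and the single-product optimum has no closed form.

The second result is Bayesian (Theorem 2). It assumes that each buyer's expected gains from different products are pairwise independent at signing. The better of two mechanisms then earns a constant share of optimal revenue. One is separate sales. The other charges a membership fee and then auctions each good, which for a single buyer means supplying it at cost. The constant does not depend on the number of buyers, goods or periods, or on any correlation that arrives later. Neither mechanism links different products after signing.

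The timing of correlation matters for the following reason. At signing, each buyer has a favorite product. Whatever a complicated mechanism earns from him can be approximately earned by selling that product alone, with a loss governed by his gains from the other products. Because participation is decided at signing, only his *expected* gains enter this loss. If those are independent, a membership fee collects enough to cover it.

Section 1.1 gives an example and Section 2 reviews related work. Section 3 presents the model and Section 4 the two theorems. Section 5 shows two ways in which Theorem 2 cannot be strengthened. Section 6 treats continuous regular environments, where the mechanisms are explicit. Section 7 concludes. Complete proofs are in the Appendix.

### 1.1 Illustrative Example

One buyer considers two goods. Before signing he sees independent signals $\gamma^1,\gamma^2$.

First let the signals measure scale. Values are $\theta^j=\gamma^j\varepsilon^j$, where $\gamma^j$ is $1$ or $2$ with equal probability. The shocks $\varepsilon^j\ge0$ have mean one, are independent of the signals, and may be correlated with each other in any way. However he plans to use a contract for good $j$, he expects a value of $\gamma^jx$ for some $x\in[0,1]$ that does not depend on $\gamma^j$. Selling one good is therefore a static problem with revenue $1$, and separate sales earns $2$. A membership fee of $3$, followed by free supply, earns $9/4$.

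Now let the signals measure frequency. Good $j$ is worth $1$ with probability $\gamma^j$ and $0$ otherwise. Let $\gamma^j=2^{-\ell}$ with probability $2^\ell/Z$ for $\ell=1,\dots,L$, where $Z$ is a normalizing constant. Spot prices of $1$ collect the whole surplus, $2L/Z$. Since $\Pr(\gamma^j\ge x)\le 2/(Zx)$, no membership fee earns more than $8/Z$.

Each mechanism can thus beat the other. Theorem 2 says that with one buyer and independent signals, one of the two always earns a ninth of the optimum.

## 2 Related Literature

Sequential screening begins with Courty and Li (2000). Eső and Szentes (2007, 2017) and Pavan, Segal and Toikka (2014) solve auction and multi-period versions by the first-order approach, with scalar initial information. Battaglini and Lamba (2019) show that this approach often fails, and Li and Shi (2025) characterize when lotteries then help. Proposition 2 shows that the gain from lotteries is unbounded. Gao (2025) is the closest paper. He also proves robustness to an unknown copula, while keeping a scalar signal, a common order and regularity.

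Carroll (2017) proves that separate screening is maxmin optimal for one agent in a static problem. Theorem 1 is its dynamic, many-agent counterpart. The idea of turning dual multipliers into a Markov chain is his. A dynamic problem adds deviations that are whole reporting plans, and joint mechanisms that condition one product on later reports about another. I handle both by simulating the other products and paying out their value in cash, a device from Hart and Nisan (2017). Sanguanmoo (2026) studies a different ambiguity, about how the buyer of a single good learns.

Theorem 2 belongs to the literature on simple mechanisms. For static problems with independent goods, Babaioff, Immorlica, Lucier and Weinberg (2020) obtain a constant factor for one buyer, which Huang (2026) lowers to $2.645$. Yao (2015) and Cai, Devanur and Weinberg (2016) treat many buyers using entry fees. Those results have better constants or other virtues in the static case, but they need independent final values, which I do not.

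I use three ideas from this literature:

- Discounting all prices protects revenue against perturbations. Balcan, Blum, Hartline and Mansour (2008) attribute this to Nisan; see also Rubinstein and Weinberg (2018). The square-root form of Lemma 2 follows Hart and Nisan (2025).
- Lemma 3 is a version of the core–tail argument of Li and Yao (2013) and Babaioff et al. (2020).
- Choosing a buyer's favorite by interim surplus follows Daskalakis, Fishelson, Lucier, Syrgkanis and Velusamy (2020).

Finally, Armstrong (1999) shows that two-part tariffs do well with many goods. Proposition 4 is in the spirit of McAfee, McMillan and Whinston (1989).

## 3 Model

A seller faces buyers $i=1,\dots,m$ at dates $d=0,\dots,T$. A finite set of goods is partitioned into *products* $K_1,\dots,K_n$. Good $k$ is in unit supply, costs nothing, and is delivered at date $d_k$. A product can be one good, a category, or a stream of deliveries.

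Buyer $i$ privately sees a *signal* $\gamma_i\sim g_i$ before contracting, and a *shock* $z_{id}$ at each date $d\ge1$. All of these take finitely many values. The variables $\gamma_1,\dots,\gamma_m$ and $z=(z_{id})_{i,d}$ are mutually independent. The distribution of $z$ is arbitrary, so shocks may be correlated across buyers and dates. Buyer $i$ values good $k$ at
$$\theta_{ik}=v_{ik}(\gamma_i,z_{i1},\dots,z_{id_k})\ge0,$$
and his payoff is $\sum_kq_{ik}\theta_{ik}-t_i$.

When buyers are independent of one another, independence of $z$ from the signals is only a normalization, as in Eső and Szentes (2007). One can let $z_{id}$ list a draw of the buyer's next piece of information for every possible history. In particular, the copula of a buyer's values may depend on his signal.

A *direct mechanism* collects reports at each date. It sets probabilities $q_{ik}\ge0$ with $\sum_iq_{ik}\le1$, using reports through date $d_k$, and payments $t_i\in\mathbb R$, using all reports. A buyer learns nothing about others' reports until the end. The seller can always arrange this if there is one buyer or if all goods are delivered at date $T$; otherwise it is an assumption.

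A *plan* $s$ consists of an initial report $s_0$ and later reports that are functions of the buyer's own shocks to date. When the others are truthful, it yields a random allocation $q^s_{ik}$ and an expected payment $P_i(s)$. By independence, $P_i(s)$ does not depend on $\gamma_i$. Let
$$U_i(s|\gamma_i)=\mathbb E\Big[\sum_kq^s_{ik}\theta_{ik}\,\Big|\,\gamma_i\Big]-P_i(s),$$
and write $U_i(\gamma_i)$ for the payoff of the truthful plan. By the revelation principle, optimal revenue is
$$\mathrm{OPT}=\max\ \mathbb E\sum_it_i\quad\text{s.t.}\quad U_i(\gamma_i)\ge U_i(s|\gamma_i)\ \ (IC),\qquad U_i(\gamma_i)\ge0\ \ (IR),$$
where the constraints hold for all $i$, $\gamma_i$ and $s$. This is a finite linear program.

For a random variable $X\ge0$, let $\mathrm{Mon}(X)=\sup_{x\ge0}x\Pr(X\ge x)$. This is the optimal static revenue from one good of value $X$ (Myerson, 1981).

### 3.1 Two Simple Mechanisms

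**Separate sales.** Let $\mathrm{OPT}_j$ be the optimal revenue of a seller who owns only product $j$. Running these $n$ mechanisms side by side earns $\mathrm{SEP}=\sum_j\mathrm{OPT}_j$.

**Membership.** Each buyer is quoted a fee at date $0$. Each good is later sold by second-price auction. Everyone bids, but the highest bidder receives the good only if he is a member. Let $p_{ik}$ be the highest value for $k$ among $i$'s rivals, or zero if there is none. A member expects to gain
$$w_{ij}(\gamma_i)=\mathbb E\Big[\sum_{k\in K_j}(\theta_{ik}-p_{ik})^+\,\Big|\,\gamma_i\Big]$$
from product $j$. The best fees raise $\mathrm{MEM}=\sum_i\mathrm{Mon}\big(\sum_jw_{ij}\big)$. Barring non-members from bidding would only make membership more attractive.

### 3.2 Independent Prospects

Theorem 2 needs one further assumption. Theorem 1 does not use it.

> **Independent Prospects.** For each buyer $i$, the random variables $w_{i1},\dots,w_{in}$ are pairwise independent.

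**Example 1: One signal per product.** The signal $\gamma_i$ has independent coordinates $\gamma_i^j$, and values in product $j$ depend only on $\gamma_i^j$ and the shocks. The shocks are unrestricted. They can include a market-wide demand shock, or persistent tastes under repeated purchase.

**Example 2: Private information about dependence.** Buyers are independent, and each buyer's initial beliefs about the separate products are independent. He may also know something about how his values will be correlated. This does not affect any $w_{ij}$.

## 4 Decoupling

### 4.1 Exact Decoupling

Suppose each product $j$ comes with its own environment of the kind in Section 3. It has signals $\gamma_i^j\sim g_i^j$, shocks $z^j$, and optimal revenue $R_j$. The seller knows these environments but not how they are linked.

A *coupling* is a joint distribution of $(\gamma^j,z^j)_{j\le n}$ that has the given marginals and satisfies the following condition.

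> **(C)** For all $i,j,d$: given what buyer $i$ has seen about product $j$ through date $d$, everything he has seen through date $d$ is independent of $(\gamma^j,z^j)$.

Condition (C) says that the seller's description of product $j$ is correct about what buyers know of it. For one buyer and $T=1$, it permits any joint distribution of signals and any copula of shocks, including one that varies with the signals.

**Theorem 1 (Robust Optimality of Separate Sales).**

*(i) Under every coupling, truth-telling is an individually rational equilibrium of the $n$ stand-alone optimal mechanisms run side by side. Revenue is $\sum_jR_j$.*

*(ii) There is a coupling under which no mechanism earns more than $\sum_jR_j$.*

*Hence separate sales maximizes worst-case revenue.*

The proof of (ii) has two steps. The first summarizes each stand-alone problem by its multipliers. Let $W$ denote a mechanism's expected total surplus under truth-telling.

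**Lemma 1.** *Consider an environment with optimal revenue $R$. There are weights $\lambda_i(b,s)\ge0$ on signals $b$ and plans $s$, and probability distributions $\kappa_i$ on signals, with the following properties. Write $\Lambda_i(b,a)=\sum_{s:\,s_0=a}\lambda_i(b,s)$. For all $i$ and $a$,*
$$g_i(a)+\sum_b\Lambda_i(b,a)=\sum_b\Lambda_i(a,b)+\kappa_i(a).\tag{1}$$
*For every direct mechanism, whether or not it satisfies IC and IR,*
$$W\le R+\sum_i\sum_{b,s}\lambda_i(b,s)\big[U_i(s|b)-U_i(s_0)\big].\tag{2}$$

The second step builds the worst case. By (1), $g_i$ is the distribution of a Markov chain that starts from $\kappa_i$, moves from each signal toward those tempted to mimic it, and stops at an exponential time. I run one such chain for each product and stop them all at the *same* time. Shocks are independent across products.

Inequality (2) then charges the surplus of product $j$, beyond $R_j$, to the growth of the buyers' payoffs along the $j$th chain. These charges add up to at most the buyers' total rent. The later dates affect the worst case only through the totals $\Lambda_i$.

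### 4.2 Approximate Decoupling

**Theorem 2 (Separate Sales or Membership).** *Under Independent Prospects,*
$$\mathrm{OPT}\le(1+\sqrt5)^2\max\{\mathrm{SEP},\mathrm{MEM}\}.$$
*The factor is below $10.5$, and with one buyer it can be replaced by $9$. For $n\ge2$, separate sales alone satisfies $\mathrm{OPT}\le\big(1+\sqrt{3+\ln(n/2)}\big)^2\,\mathrm{SEP}$.*

Let $V$ be the expected revenue from second-price auctions for all goods, without fees. Let
$$N=\sum_i\mathbb E\Big[\sum_jw_{ij}-\max_jw_{ij}\Big]$$
be what buyers expect to gain from products other than their favorites. The first step bounds the gain from joint design in every environment of Section 3.

**Lemma 2.** *With or without Independent Prospects, $\sqrt{\mathrm{OPT}}\le\sqrt{\mathrm{SEP}}+\sqrt{V+N}$.*

The proof turns the optimal mechanism into one that sells only product $j$. It discounts all payments and withholds the other products. Buyers then change their reports. This would normally upset their rivals' incentives, and with common shocks the seller cannot replace rivals by independent copies.

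I avoid this problem by giving each buyer a private copy of the mechanism. The copy runs on his rivals' truthful reports, which they submit separately. What it awards is only a right to win a second-price auction. Each buyer can then re-optimize without affecting anyone else, and no good is allocated twice.

The second step is where independence enters.

**Lemma 3.** *Let $w_1,\dots,w_n\ge0$ be integrable and pairwise independent, and let $r=\sum_j\mathrm{Mon}(w_j)$. Then*
$$\mathbb E\Big[\sum_jw_j-\max_jw_j\Big]\le2r+2\,\mathrm{Mon}\Big(\sum_jw_j\Big).$$
*For $n\ge2$, the left side is also at most $r\,(2+\ln(n/2))$.*

Both $V$ and $\sum_{i,j}\mathrm{Mon}(w_{ij})$ can be earned product by product, so the two lemmas give the theorem.

## 5 Limits to Decoupling

### 5.1 A Common Signal

Static examples already show that Theorem 2 needs some assumption on information at signing. The next result shows that a single common number is enough to defeat it. So in Gao's setting, a scalar signal and a common order give no guarantee on their own.

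**Proposition 1.** *For every $c$ there is an environment with one buyer, two goods and $T=1$ in which $\mathrm{OPT}>c\max\{\mathrm{SEP},\mathrm{MEM}\}$. The signal is a scalar, and higher signals raise both values in first-order stochastic dominance.*

The signal is the probability that the buyer will need the goods at all. This is the second case of Section 1.1, with one shared signal and richer values.

### 5.2 Options without Regularity

Both theorems use the optimal mechanism for each product. Under regularity this is a menu of options, each consisting of a fee and a strike price. Are options at least approximately optimal in general? They are not, even for one good under an order much stronger than first-order dominance.

**Proposition 2.** *Take one buyer, one good delivered at $T=1$, and signals that order the distributions of $\theta$ by monotone likelihood ratios.*

*(i) Every menu of options earns at most $\mathrm{Mon}(\mathbb E[\theta|\gamma])+\mathrm{Mon}(\theta)$.*

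*(ii) For every $c$ there is such an environment in which $\mathrm{OPT}$ exceeds $c$ times this sum.*

By (i), screening with options can at most double the better of an advance price and a spot price. The mechanism in (ii) charges no fee. It gives higher types higher strike prices, and compensates them with slightly better odds of being served.

## 6 Extensions

### 6.1 Continuous Types and Explicit Auctions

Let $T=1$, and let each product be one good delivered at date $1$. The signal coordinates $\gamma_i^j$ are independent across buyers and goods. Each has a continuous positive density on a compact interval, with inverse hazard rate $h_{ij}$. The shocks are independent of the signals and otherwise arbitrary.

Values $\theta_{ij}=v_{ij}(\gamma_i^j,z_i)$ are integrable and may be negative; $p_{ij}$ and second-highest values are floored at zero. The derivative $v'_{ij}$ with respect to the signal is continuous, nonnegative and bounded. Assume regularity in the sense of Eső and Szentes (2007):
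$$v_{ij}-h_{ij}v'_{ij}=\phi_{ij}(\gamma_i^j,\theta_{ij}),$$
where $\phi_{ij}(\gamma,x)\le x$ is defined for all real $x$ and is nondecreasing in both arguments.

Their auction collects upfront fees. It then gives the good to the buyer with the highest positive virtual value $\phi_{ij}$, at his threshold price. With one buyer it is a menu of options.

**Proposition 3.** *In this setting the Eső–Szentes auction attains $\mathrm{OPT}_j$ for each good, and $\mathrm{OPT}\le4\,\mathrm{SEP}+2\,\mathrm{MEM}$.*

One of two standard formats therefore earns a sixth of the optimum, under any correlation of shocks across goods and buyers.

### 6.2 When Is Separate Sales Exactly Optimal?

Take one buyer with $\theta^j=\gamma^j+\varepsilon^j$. Each $\gamma^j$ has a smooth positive density on $[0,1]$, with distribution function $G^j$. Its inverse hazard rate $h^j$ has a strictly negative derivative. The vector $\varepsilon$ is integrable and independent of $\gamma$, and each $\varepsilon^j$ has a smooth positive density on $\mathbb R$. The joint distributions of $\gamma$ and of $\varepsilon$ are arbitrary.

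**Proposition 4.** *Separate sales is optimal if and only if $G^1(\gamma^1)=\dots=G^n(\gamma^n)$ almost surely.*

The "if" direction is the additive case of Gao's theorem. The converse shows that his scalar signal is necessary here, and that it is the seller's unique worst case. The improving mechanism still posts a separate strike price for each good, and it links the goods only at signing.

### 6.3 General Outcomes

The proof of Theorem 1 uses only that payoffs are quasilinear and additive across products. Product $j$ may instead have any finite set of outcomes, chosen date by date. Buyer $i$'s value may be any function of the outcome and of $(\gamma_i^j,z_i^j)$, and the seller may bear a cost for each outcome. With $W$ read as surplus net of cost, the proof is unchanged. The case $m=1$, $T=0$ is then the finite version of Carroll's theorem.

## 7 Discussion

Exact Bayesian optimality of separate sales is fragile, but the reduction to single-product problems is not. It is exact for a seller who doubts the links between products. With a membership fee, it is within a constant for any seller whose buyers have independent prospects at signing. The single-product problems themselves can remain hard, as Proposition 2 shows.

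Several questions are open. I have proved Theorems 1 and 2 for finite type spaces, and have treated continuous types only under regularity. I have not tried to optimize the constants. Theorem 2 uses nonnegative additive values and zero costs, and it would be useful to know which substitutes and cost structures preserve it. Finally, both theorems rely on participation being decided at signing. Withdrawal rights would make later correlation relevant again.

## Appendix A: Omitted Proofs

### PROOF OF LEMMA 1

The seller's problem is a feasible and bounded linear program, and revenue equals $W-\sum_i\mathbb EU_i$. Attach multipliers $\lambda_i\ge0$ to IC and $\kappa_i\ge0$ to IR, keeping the constraints on $q$. By strong duality, they can be chosen so that every direct mechanism satisfies
$$W+\sum_i\Big(\sum_a[\kappa_i(a)-g_i(a)]U_i(a)+\sum_{b,s}\lambda_i(b,s)\big[U_i(b)-U_i(s|b)\big]\Big)\le R.$$
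Add a constant $c$ to $t_i$ whenever $i$'s initial report is $a$. The left side changes by
$$c\,\Big[g_i(a)+\sum_b\Lambda_i(b,a)-\sum_b\Lambda_i(a,b)-\kappa_i(a)\Big].$$
Since $c$ is arbitrary, the bracket vanishes, which is (1). Summing (1) over $a$ shows that $\kappa_i$ has mass one.

By (1), the truthful payoff $U_i(a)$ appears in the first display with total coefficient $\sum_b\Lambda_i(b,a)$. These terms therefore sum to $\sum_{b,s}\lambda_i(b,s)U_i(s_0)$, which gives (2). ∎

### PROOF OF THEOREM 1

**Part (i).** Fix a coupling, a buyer $i$ and a product $j$, and let the other buyers be truthful. Write $X=(\gamma^j,z^j)$. Let $\rho_0,\dots,\rho_T$ be the reports that $i$ sends to mechanism $j$ under an arbitrary strategy.

By (C), the law of $(\rho_0,\dots,\rho_d)$ given $X$ depends only on his product-$j$ history through date $d$. The same is then true of the law of $\rho_d$ given $X$ and the earlier reports, since it is a ratio of two such probabilities. These conditional laws define a randomized strategy in the stand-alone environment with the same joint law of $X$ and reports. So his expected payoff from mechanism $j$ is at most the truthful one.

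Payoffs add across mechanisms. Truth-telling is therefore optimal ex ante, and hence after each signal. By (C) at $d=0$, his truthful payoff from mechanism $j$ given $\gamma_i$ equals the stand-alone payoff, which is nonnegative. Revenue from mechanism $j$ depends only on the law of $X$, so it equals $R_j$.

**Part (ii).** Discard signals of probability zero. Apply Lemma 1 to each product, obtaining $\lambda_i^j,\Lambda_i^j,\kappa_i^j$.

*The coupling.* Define a Markov generator on buyer $i$'s signals for product $j$ by
$$(A_i^jf)(a)=\sum_b\frac{\Lambda_i^j(b,a)}{g_i^j(a)}\,[f(b)-f(a)].$$
Equation (1) says that $g_i^j(I-A_i^j)=\kappa_i^j$. So $g_i^j=\kappa_i^j\int_0^\infty e^{-\tau}e^{\tau A_i^j}d\tau$ is the law of this chain, started from $\kappa_i^j$, at an independent exponential time of mean one.

Run the $n$ chains of buyer $i$ independently, starting from $\kappa_i=\bigotimes_j\kappa_i^j$. Let $g_i$ be their joint law at one common exponential time of mean one. Its marginals are the $g_i^j$. The joint generator is $\sum_jA_i^j$, with $A_i^j$ acting on coordinate $j$. Hence, for every function $f$,
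$$\sum_j\mathbb E_{g_i}[A_i^jf]=\mathbb E_{g_i}f-\mathbb E_{\kappa_i}f.\tag{3}$$
The support of $g_i$ contains that of $\kappa_i$ and is closed under jumps of the chains. Thus (3) involves $f$ only on that support.

Draw $\gamma_i\sim g_i$ independently across buyers. Draw $z^1,\dots,z^n$ independently of each other and of the signals. This satisfies (C) and is an environment as in Section 3.

*The simulation.* Take any mechanism $M$ satisfying IC and IR in this environment. Let $U_i$ be its truthful payoffs and $W^j$ its expected surplus from product $j$. Define a direct mechanism $M^j$ for the stand-alone environment $j$ as follows.

1. When buyer $i$ initially reports $a$, draw the other coordinates $\gamma_i^{-j}$ from $g_i(\cdot\,|\,\gamma_i^j=a)$, independently across buyers. Draw $z^{-j}$ independently from its distribution.
2. Run $M$ on the buyers' reports about product $j$ and on the simulated data for the other products.
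3. Allocate product $j$ as $M$ does. Charge each buyer his payment in $M$, less the simulated value of the other goods that $M$ gives him.

Average over the simulation. The allocation of each good still depends only on reports made by its delivery date.

Under truth-telling, the inputs to $M$ have their joint distribution. So $M^j$ has surplus $W^j$, and signal $a$ earns $\mathbb E[U_i(\gamma_i)\,|\,\gamma_i^j=a]$.

Now let a buyer with signal $b$ use a plan $s$ with $s_0=a$ and $\lambda_i^j(b,s)>0$. Given the simulated $\gamma_i^{-j}$, his payoff is exactly what type $(b,\gamma_i^{-j})$ gets in $M$ by following $s$ for product $j$ and reporting everything else truthfully. That type lies in the support of $g_i$, because the chain can jump to it from $(a,\gamma_i^{-j})$. By IC for $M$, the plan $s$ therefore pays at most
$$\mathbb E\big[U_i(b,\gamma_i^{-j})\,\big|\,\gamma_i^j=a\big].$$

Apply (2) to $M^j$:
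$$W^j\le R_j+\sum_i\sum_{a,b}\Lambda_i^j(b,a)\,\mathbb E\big[U_i(b,\gamma_i^{-j})-U_i(a,\gamma_i^{-j})\,\big|\,\gamma_i^j=a\big]=R_j+\sum_i\mathbb E_{g_i}[A_i^jU_i].$$
Sum over $j$ and use (3). The revenue of $M$ is
$$\sum_jW^j-\sum_i\mathbb E_{g_i}U_i\le\sum_jR_j-\sum_i\mathbb E_{\kappa_i}U_i\le\sum_jR_j,$$
where the last step is IR. ∎

### PROOF OF LEMMA 2

Let $M$ be optimal.

*Every plan has $P_i(s)\ge0$.* Otherwise, add the constant $-\min_sP_i(s)>0$ to all of $i$'s payments. This preserves IC. It also preserves IR: the cheapest plan now costs zero in expectation for every signal, and values are nonnegative. Revenue rises, a contradiction.

Add a null plan with no allocation and no payment. By IR, no type prefers it to truth-telling.

*A mechanism for product $j$.* Fix $\delta\in(0,1)$. Each buyer sends two streams of reports, a *reference* stream and a *working* stream. He may replace the working stream by the null plan.

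For buyer $i$, run $M$ on his working reports and his rivals' reference reports, obtaining $q_{ik}$ and $t_i$. Charge him $(1-\delta)t_i$. For each $k\in K_j$, treat the values implied by the reference reports as bids. If $i$'s bid is positive and strictly highest, then with probability $q_{ik}$ he receives $k$ and pays the highest rival bid. This is feasible, since at most one bid is strictly highest.

Suppose the rivals' reference reports are truthful. Their working reports do not affect $i$. His own reference reports affect him only through his bids, so truthful ones are optimal whatever his working reports. A working plan $s$ then pays $a_j(s)-(1-\delta)P_i(s)$, where
$$a_j(s)=\mathbb E\Big[\sum_{k\in K_j}q^s_{ik}(\theta_{ik}-p_{ik})^+\,\Big|\,\gamma_i\Big].$$
Let $s_{ij}(\gamma_i)$ be a best working plan. These strategies form an individually rational equilibrium. Auction payments are nonnegative, so
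$$\mathrm{OPT}_j\ge(1-\delta)\sum_i\mathbb E\,P_i\big(s_{ij}(\gamma_i)\big).\tag{4}$$

*Comparing payments.* Fix $i$ and $\gamma_i$. Let $s$ be the truthful plan, let $s'=s_{ij}(\gamma_i)$, and let $a(\cdot)$ be the expected gross value of a plan in $M$. Since values are nonnegative, $a_j\le a$. Optimality of $s'$, followed by IC and IR for $M$, gives
$$a_j(s)-(1-\delta)P_i(s)\le a(s')-P_i(s')+\delta P_i(s')\le a(s)-P_i(s)+\delta P_i(s').$$
Therefore
$$P_i(s)\le P_i(s')+\frac{a(s)-a_j(s)}{\delta}.\tag{5}$$

Apply (5) with a favorite product $j$, meaning one that maximizes $w_{ij}(\gamma_i)$. We have $\theta_{ik}=\min\{\theta_{ik},p_{ik}\}+(\theta_{ik}-p_{ik})^+$, and the minimum is at most the second-highest value $\theta_k^{(2)}$. So
$$a(s)-a_j(s)\le\mathbb E\Big[\sum_kq^s_{ik}\theta_k^{(2)}\,\Big|\,\gamma_i\Big]+\sum_{l\ne j}w_{il}(\gamma_i).$$
Take expectations and sum over buyers. Because $\sum_iq_{ik}\le1$, the right sides total at most $V+N$.

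All plans have nonnegative expected payments. So the payment $P_i(s')$ for the favorite product is at most $\sum_lP_i(s_{il}(\gamma_i))$. Combining (4) and (5),
$$\mathrm{OPT}\le\frac{\mathrm{SEP}}{1-\delta}+\frac{V+N}{\delta}.$$
The infimum over $\delta$ is $\big(\sqrt{\mathrm{SEP}}+\sqrt{V+N}\big)^2$. ∎

### PROOF OF LEMMA 3

Assume $r>0$, since otherwise every $w_j$ is zero. Let $H(x)$ be the number of $j$ with $w_j>x$. Then $\mathbb EH(x)\le r/x$, and
$$\sum_jw_j-\max_jw_j=\int_0^\infty(H(x)-1)^+dx.$$

By pairwise independence, $\mathbb E(H-1)^+\le\mathbb E[H(H-1)]/2\le r^2/(2x^2)$. So the range $x\ge r/2$ contributes at most $r$ in expectation.

The range $x<r/2$ contributes at most $Q=\sum_j\min\{w_j,r/2\}$. Again by pairwise independence,
$$\operatorname{Var}Q\le\sum_j\mathbb E\min\{w_j,r/2\}^2=\int_0^{r/2}2x\,\mathbb EH(x)\,dx\le r^2.$$
Cantelli's inequality gives $\Pr(Q\ge\mathbb EQ-r)\ge1/2$. Since $\sum_jw_j\ge Q$, we get $\mathrm{Mon}(\sum_jw_j)\ge(\mathbb EQ-r)/2$. This proves the first bound.

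For the second, use $\mathbb EQ\le\int_0^{r/2}\min\{n,r/x\}\,dx=r+r\ln(n/2)$. ∎

### PROOF OF THEOREM 2

A seller who owns only product $j$ can run second-price auctions without fees. Hence $V\le\mathrm{SEP}$. She can also run the membership mechanism for that product alone. Hence $\sum_{i,j}\mathrm{Mon}(w_{ij})\le\mathrm{SEP}$.

Applying Lemma 3 to each buyer gives
$$N\le2\,\mathrm{SEP}+2\,\mathrm{MEM}.\tag{6}$$
Thus $V+N\le5\max\{\mathrm{SEP},\mathrm{MEM}\}$. With one buyer $V=0$, and the $5$ becomes $4$. The second bound of Lemma 3 gives $V+N\le(3+\ln(n/2))\,\mathrm{SEP}$. Lemma 2 now yields all three claims. ∎

### PROOF OF PROPOSITION 1

Hart and Nisan (2019) show that there are finitely supported valuations $Y\in\mathbb R_+^2$ whose optimal static revenue $\mathrm{Rev}(Y)$ exceeds any given multiple of $\mathrm{Mon}(Y^1)+\mathrm{Mon}(Y^2)>0$. Fix one for which this ratio exceeds $c$.

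Let $\gamma$ have the frequency distribution of Section 1.1. Then $\mathbb E\gamma=L/Z$ and $\mathrm{Mon}(\gamma)\le2/Z$. Set $\theta=Y$ with probability $\gamma$ and $\theta=0$ otherwise, where $Y$ is independent of the signal and of this event.

Posting the optimal static menu at date $1$, normalized to have nonnegative prices, gives $\mathrm{OPT}\ge\mathbb E\gamma\cdot\mathrm{Rev}(Y)$. Also $\mathrm{MEM}=\mathrm{Mon}(\gamma)\,\mathbb E[Y^1+Y^2]$.

Now consider a mechanism for good $j$ alone. Each initial report $a$ leads to a finite menu at date $1$. Let $f(a)$ be the smallest payment in that menu. Let $u(a)\in[0,\mathbb EY^j]$ be the expected surplus from the menu at value $Y^j$, after all its payments are lowered by $f(a)$.

Type $\gamma$ earns $\gamma u(a)-f(a)$ from report $a$. So $(u,f)$ is a static mechanism for $\gamma$, and $\mathbb Ef\le\mathrm{Mon}(\gamma)\,\mathbb EY^j$. Payments above $f(a)$ occur only in the event of probability $\gamma$, and there they average at most $\mathrm{Mon}(Y^j)$. Hence
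$$\mathrm{SEP}\le\mathbb E\gamma\,\big[\mathrm{Mon}(Y^1)+\mathrm{Mon}(Y^2)\big]+\mathrm{MEM}.$$
As $L\to\infty$, $\mathrm{MEM}/\mathbb E\gamma\to0$, and the claim follows. ∎

### PROOF OF PROPOSITION 2

**Part (i).** Index the signals in increasing order by $k$. Signal $k$ has probability $g_k$, mean $\mu_k$, and survival function $S_k(p)=\Pr(\theta\ge p\,|\,k)$. It chooses fee $f_k$ and strike $p_k\in[0,\infty]$, with opting out written as $(0,\infty)$. I bound fees and strike payments in turn.

*Fees.* Weighting each density by $\theta$ preserves the likelihood ratio order, and $(\theta-p)^+/\theta$ increases in $\theta$. So $\mathbb E[(\theta-p)^+|k]/\mu_k$ is nondecreasing in $k$ wherever $\mu_k>0$. Let $\alpha_k\in[0,1]$ be its value at $p=p_k$.

Let $k_1<k_2<\cdots$ be the signals whose fee is positive and exceeds the fee of every lower signal. These have positive means, by IR. Put $f_{k_0}=\alpha_{k_0}=0$. IC, or IR when $i=1$, gives
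$$0<f_{k_i}-f_{k_{i-1}}\le\mu_{k_i}(\alpha_{k_i}-\alpha_{k_{i-1}}).$$
The increments of $\alpha$ are thus positive and sum to at most one. So
$$\mathbb Ef\le\sum_i(f_{k_i}-f_{k_{i-1}})\Pr(k\ge k_i)\le\max_l\,\mu_l\Pr(k\ge l)\le\mathrm{Mon}(\mathbb E[\theta|\gamma]).$$

*Strike payments.* Let $r_{kl}=p_lS_k(p_l)$, read as zero if $p_l=\infty$. I claim that
$$r_{kk}r_{ll}\le r_{kl}r_{lk}.$$
Take $k<l$ with finite strikes, the other cases being trivial.

- If $p_k\ge p_l$, the claim is the hazard rate order, which the likelihood ratio order implies.
- If $p_k<p_l$, adding the two IC constraints gives $\int_{p_k}^{p_l}(S_k-S_l)\ge0$. Since $S_k\le S_l$ and both are left-continuous, $S_k(p_l)=S_l(p_l)$. Together with $S_k(p_k)\le S_l(p_k)$, this gives the claim.

Expected strike payments are at most $X=\sum_kg_kr_{kk}$. For every $l$ we have $\sum_kg_kr_{kl}\le\mathrm{Mon}(\theta)$. Multiply by $g_lr_{ll}$, sum over $l$, and symmetrize:
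$$X\,\mathrm{Mon}(\theta)\ge\sum_{k,l}g_kg_l\,\frac{r_{ll}r_{kl}+r_{kk}r_{lk}}2\ge\sum_{k,l}g_kg_l\sqrt{r_{kk}r_{ll}r_{kl}r_{lk}}\ge X^2.$$
Hence $X\le\mathrm{Mon}(\theta)$.

**Part (ii).** Fix $L\ge3$. Signals are pairs $(b,a)\in\{1,\dots,L\}^2$, ordered lexicographically. Signal $(b,a)$ has weight $\omega=2^{2bL+a}$ and probability $1/(Z\omega)$, where $Z$ is a normalizing constant. Let $\Omega_b=2^{2bL+L}$ be the largest weight in block $b$, and let
$$X_b=\{2^{bL+h}:0\le h<L\}.$$
Signal $(b,a)$ puts probability

- $\epsilon\omega/x$ on each value $x\in X_b$,
- $\epsilon\Omega_{b'}/x$ on each value $x\in X_{b'}$ with $b'<b$,

and the remainder on zero. Here $\epsilon>0$ is small enough that the remainder is positive.

Compare a higher signal with a lower one from block $b$. The likelihood ratio is below one at zero, equal to one on earlier blocks, a constant at least one on $X_b$, and infinite on any later block that the higher signal reaches. So likelihood ratios are monotone.

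*Static revenues.* Weights at least double from each signal to the next, and they rise by a factor $2^{L+1}$ between blocks. Hence $\sum_{b'<b}\Omega_{b'}\le2^{-L}\omega$, and signal $(b,a)$ has mean at most $\epsilon(L+1)\omega$. The probability of this signal or a higher one is at most $2/(Z\omega)$. Thus $\mathrm{Mon}(\mathbb E[\theta|\gamma])\le2\epsilon(L+1)/Z$.

A value $x\in X_b$ has total probability at most $\epsilon(L+2^{-L})/(Zx)$, with $L$ coming from block $b$ and $2^{-L}$ from later blocks. The positive values are distinct powers of two, so $\mathrm{Mon}(\theta)\le2\epsilon(L+1)/Z$.

*A better menu.* Let $\rho=(L-2)/(L+1)$. Contract $b$ is free. With probability $\delta_b=\rho^{L-b}$, it lets the buyer purchase at price $2^{bL}$.

A signal in block $b$ obtains from contract $b$
$$\delta_b\,\epsilon\omega\sum_{h<L}(1-2^{-h})\ge\delta_b\,\epsilon\omega(L-2).$$
A lower contract gives at most $\rho\delta_b$ times his mean, which is at most $\delta_b\epsilon\omega(L-2)$. A higher contract gives zero. So choosing contract $b$ is optimal, and he pays at least $\delta_b\epsilon\omega$ in expectation. Since $\rho^L\le e^{-2}<1/4$,
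$$\mathrm{OPT}\ge\frac{\epsilon L}{Z}\cdot\frac{1-\rho^L}{1-\rho}\ge\frac{\epsilon L(L+1)}{4Z}.$$
This is at least $L/16$ times the sum of the two static revenues. ∎

### PROOF OF PROPOSITION 3

*Upper bounds.* Take any mechanism satisfying IC and IR. A buyer can follow any plan whatever his signal, and $v'_{ij}$ is bounded. By the envelope theorem (Milgrom and Segal, 2002, Theorem 2), $U_i$ is absolutely continuous in each coordinate $\gamma_i^j$, with derivative $\mathbb E[q_{ij}v'_{ij}\,|\,\gamma_i]$ almost everywhere.

Let $E$ be an event in $\gamma_i$ whose sections in the coordinate $\gamma_i^j$ are upper intervals. Integrating by parts over each section, and using $U_i\ge0$,
$$\mathbb E[U_i\mathbf 1_E]\ge\mathbb E[q_{ij}h_{ij}v'_{ij}\mathbf 1_E].\tag{7}$$
If only good $j$ is sold, take $E$ to be the whole space. This gives $\mathrm{OPT}_j\le\mathbb E\max_i\phi_{ij}^+$.

In general, let $E_{ij}$ be the event that $j$ is the smallest index maximizing $w_{ij}$. Each $w_{ij}$ is a nondecreasing function of $\gamma_i^j$ alone, so (7) applies to $E_{ij}$. For each buyer these events partition the signals. Revenue is therefore at most
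$$\mathbb E\sum_{i,j}q_{ij}\big(\phi_{ij}\mathbf 1_{E_{ij}}+\theta_{ij}\mathbf 1_{E_{ij}^c}\big)\le\sum_j\mathbb E\max_i\phi_{ij}^++V+N,\tag{8}$$
where I used $\theta_{ij}\le\theta_j^{(2)}+(\theta_{ij}-p_{ij})^+$.

*Attainment.* It remains to check that correlated shocks do not disturb the Eső–Szentes auction. Break ties by a fixed priority, and drop the indices $i,j$. Let $q(a,x)$ be the random indicator that the buyer wins with reports $(a,x)$ against truthful rivals. It is nondecreasing in both arguments and vanishes for $x\le0$.

Threshold pricing makes the true value an optimal report at date $1$, with surplus $\int_0^\theta q(a,x)\,dx$. Choose fees so that the truthful payoff is
$$U(\gamma)=\int_{\underline\gamma}^\gamma\mathbb E\big[q(y,v(y,z))\,v'(y,z)\big]dy\ge0,$$
where $\underline\gamma$ is the lowest signal. If type $\gamma$ reports $a$, he earns
$$U(a)+\int_a^\gamma\mathbb E\big[q(a,v(y,z))\,v'(y,z)\big]dy.$$
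This is at most $U(\gamma)$, by monotonicity of $q$ in its first argument. Here (7) holds with equality on the whole space, so revenue is $\mathbb E\max_i\phi_{ij}^+$.

The first term on the right of (8) is thus $\mathrm{SEP}$. The arguments for $V\le\mathrm{SEP}$ and (6) apply unchanged, and the bound follows. ∎

### PROOF OF PROPOSITION 4

The envelope argument above shows that the optimal mechanism for good $j$ alone has strike $h^j(\gamma^j)$ and revenue $\mathbb E(\theta^j-h^j(\gamma^j))^+$.

*If.* Write $1-G^j(\gamma^j)=e^{-\tau}$ for all $j$, where $\tau$ is exponential with mean one. Along this curve $d\gamma^j/d\tau=h^j$. The envelope theorem and IR give
$$\mathbb EU\ge\mathbb E[dU/d\tau]=\mathbb E\sum_jh^jq^j.$$
So revenue is at most $\mathbb E\sum_jq^j(\theta^j-h^j)\le\mathrm{SEP}$.

*Only if.* Let $\eta(\gamma)=\sum_{j<l}\big(G^j(\gamma^j)-G^l(\gamma^l)\big)^2$, and suppose $\mathbb E\eta>0$. Put $C_j(x)=\mathbb E(x+\varepsilon^j)^+$, so that $0<C_j'<1$ and $C_j''>0$. For small $\sigma\ge0$ define, on $[0,1]^n$,
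$$U_\sigma(\gamma)=\sum_j\int_0^{\gamma^j}C_j'\big(y-h^j(y)\big)\,dy-\sigma\eta(\gamma).$$
Define strikes $p^j_\sigma(\gamma)$ by $C_j'(\gamma^j-p^j_\sigma(\gamma))=\partial_jU_\sigma(\gamma)$. Set the fee so that the truthful payoff is $U_\sigma(\gamma)$.

At $\sigma=0$ this is separate sales. For small $\sigma$ the strikes are well defined, and $p_\sigma^j-h^j=O(\sigma)$ in the $C^1$ norm.

IR holds for small $\sigma$. Indeed, $U_0$ is at least a positive multiple of $\sum_j\gamma^j$, while $\eta$ is at most a multiple of it.

For IC, let $\Delta=\gamma-a$ and $\gamma_t=a+t\Delta$. Type $\gamma$'s loss from reporting $a$ is
$$\int_0^1\sum_j\Delta^j\Big[C_j'\big(\gamma_t^j-p_\sigma^j(\gamma_t)\big)-C_j'\big(\gamma_t^j-p_\sigma^j(a)\big)\Big]dt.$$
By the mean value theorem, each bracket equals $p_\sigma^j(a)-p_\sigma^j(\gamma_t)$ times a value of $C_j''$ on a fixed compact set. Each $h^j$ has derivative bounded above by a negative constant. The integrand is therefore at least $t\|\Delta\|^2(c_0-O(\sigma))$ for some $c_0>0$, and IC holds for small $\sigma$.

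Finally, revenue is expected surplus minus $\mathbb EU_\sigma$. The purchase probability of good $j$ is $\partial_jU_\sigma$, and the derivative of surplus with respect to this probability is the strike. So the derivative of revenue at $\sigma=0$ is
$$\mathbb E\Big[\eta-\sum_jh^j\partial_j\eta\Big].$$
The function $\eta$ is homogeneous of degree two in the variables $y^j=1-G^j(\gamma^j)$, and $h^j\partial_jy^j=-y^j$. Hence $\sum_jh^j\partial_j\eta=-2\eta$, and the derivative is $3\,\mathbb E\eta>0$. Separate sales is not optimal. ∎
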